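\documentclass[a4paper,aps,prd,nofootinbib,amsmath,amssymb,12pt]{revtex4-1}
\newcommand{\po}{\phi_\mathrm{out}}
\newcommand{\eV}{\mathrm{eV}}
\newcommand{\GeV}{\mathrm{GeV}}

\begin{document}

\title{Ready or Not: Screened Scalar Fields and Atomic Electrons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive bounds on strongly coupled screened scalar fields from the electrons of neutral atoms. We first bound the scalar charge of an arbitrary collection of particles, from above and below, in the nonlinear theory. For leptons of Compton radius this has two consequences. A rubidium atom can carry over a thousand times the charge of its screened nucleus, and the residual gas in an atom interferometer stays transparent to the field however strong the coupling. For the chameleon with potential $\Lambda^5/\phi$ and $10~\mu\eV\le\Lambda\le10$~meV, existing data then require $M>5\times10^6\,(\Lambda/10~\mu\eV)^{5/3}~\GeV$, compared with $M\gtrsim550~\GeV$ from muonium. The excluded region has no lower edge in $M$, and it contains everything that the $1s$--$2s$ lines of hydrogen and muonium can exclude in the same theory. We also give the bounds for other treatments of the leptons, and for the symmetron.
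\end{abstract}

\maketitle

\section{Introduction}

Light scalar fields appear in many attempts to explain cosmic acceleration and other puzzles of the standard picture. They usually couple to matter and mediate a fifth force. The chameleon~\cite{KW} and the symmetron~\cite{HK} survive tests of gravity because this force is screened: the scalar charge of a large, dense body stops growing with its mass. The best laboratory probes are therefore very small, and atom interferometers have been especially effective~\cite{BCH,Hamilton,Elder,Jaffe,Sabulsky,Panda}.

Strong coupling, meaning a small coupling scale $M$, has been harder to test. Interferometer analyses give an atom the charge of its nucleus, which is screened in this regime. They also treat the residual gas as a fluid, which at small $M$ makes the force too short-ranged to reach the atoms.

Brax, Davis and Elder~\cite{BDE} addressed this regime with spectroscopy. They showed that screening of the proton weakens the hydrogen bound of~\cite{BB}. Taking leptons to be unscreened, they obtained $M\gtrsim550~\GeV$ for the chameleon from muonium. Brax, Burrage and Moss~\cite{BBM} have since found that the pion tail of the proton increases its charge, so that hydrogen overtakes muonium at the dark energy scale. Even for a completely unscreened proton, however, their hydrogen input cannot reach beyond $M\approx2\times10^6~\GeV$.

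This paper has two aims. The first is to find what spectroscopy can exclude when the leptons obey the same nonlinear field equation as the proton. The second is to obtain a much stronger bound by applying the central idea of~\cite{BDE}, that leptons resist screening better than nuclei, to the electrons in an atom interferometer. Our main result is Eq.~\eqref{main}. Its counterpart under the assumption of unscreened leptons is Eq.~\eqref{band}.

Several ingredients have precedents. The electrostatic analogy for screened bodies is developed in~\cite{JSF}, and very compact sources are studied in~\cite{compact}. Ref.~\cite{BCH} noted that an electron cloud screens much less than a nucleus does, and concluded that the nucleus sets the screening factor of the atom. Mota and Shaw~\cite{MS} found that the chameleon mass saturates in a medium made of screened particles, and the failure of the fluid description of a gas was examined for neutron experiments in~\cite{BPR}. To our knowledge, the general charge and level-shift inequalities below, the electronic charge of the atom, the analytic lower bound on the force, and the resulting exclusions are new.

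Section~\ref{sec:charge} bounds the charge of a composite object. Section~\ref{sec:levels} treats hydrogen and muonium. Section~\ref{sec:atoms} treats the atoms, gas and walls of an interferometer. Sections~\ref{sec:cham} and~\ref{sec:symm} give the chameleon and symmetron bounds, and Section~\ref{sec:concl} concludes.

{\bf Conventions:} The metric is mostly plus and $\hbar=c=1$, so that $1~\mathrm{cm}=5.068\times10^4~\eV^{-1}$ and $1~\mathrm{m/s^2}=2.196\times10^{-24}~\eV$. The Bohr radius is $a_0=1/(\alpha m_e)$.

\section{Scalar charge of a composite object}
\label{sec:charge}

In this Section we replace the usual screening factor of a sphere by inequalities that hold for any distribution of matter. The results needed later are Eqs.~\eqref{mono}, \eqref{upper} and~\eqref{lower}.

The Lagrangian is ${\cal L}=-\frac12(\partial\phi)^2-V(\phi)-A(\phi)\rho$, with
\begin{align}
V_\mathrm{cham}&=\frac{\Lambda^5}{\phi}~, & A_\mathrm{cham}&=\frac{\phi}{M}~,\\
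V_\mathrm{symm}&=-\frac12\mu^2\phi^2+\frac14\lambda\phi^4~, & A_\mathrm{symm}&=\frac{\phi^2}{2M^2}~.
\end{align}
The field is classical and $\phi\ll M$ throughout.

Consider an object in an ambient field $\po>0$ whose Compton wavelength is much longer than the object. For the atoms considered below, the ratio of these lengths is about $10^7$. Near the object $V$ may then be dropped, except that it prevents the chameleon from becoming negative. This is the approximation behind the thin-shell formula, and it has been checked against full numerical solutions in~\cite{BBM}. The energy of the object is
\begin{equation}
U[\rho]=\min_{\phi\ge0,\ \phi(\infty)=\po}\int d^3x\left[\frac12(\vec\nabla\phi)^2+\rho A(\phi)\right]~.
\label{energy}
\end{equation}
This is a standard convex problem~\cite{KS}. Its unique minimiser satisfies $\nabla^2\phi=\sigma$, where $\sigma=\rho A_{,\phi}(\phi)$ if $\phi>0$ and $\sigma=0$ if $\phi=0$. Hence
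\begin{equation}
\phi(\vec x)=\po-\int\frac{\sigma(\vec y)\,d^3y}{4\pi|\vec x-\vec y|}~,\qquad 0\le\phi\le\po~.
\label{field}
\end{equation}
The scalar charge is $q=\int\sigma$, and a slowly varying ambient field exerts a force $\vec F=-q\vec\nabla\po$ on the object~\cite{HNS}. We will also need the positive definite Coulomb form
\begin{equation}
D(a,b)=\int\frac{a(\vec x)\,b(\vec y)}{4\pi|\vec x-\vec y|}\,d^3x\,d^3y~.
\end{equation}

The constituents of an atom are treated as non-relativistic, so the field follows their instantaneous positions and $U$ acts as a potential for them. To first order, $U$ and $q$ are averaged over the unperturbed atomic state.

\subsection{Upper bounds}

Let $\phi$ and $\hat\phi$ be the solutions for ambient values $\po$ and $s\po$, with $s>1$. In both models $A_{,\phi}$ is non-decreasing and $A_{,\phi}(s\phi)\le sA_{,\phi}(\phi)$. It follows that $s\phi-\hat\phi$ and $\hat\phi-\phi-(s-1)\po$ are each subharmonic wherever they are positive. Both vanish at infinity, so neither is positive anywhere. Comparing their $1/r$ tails gives
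\begin{equation}
q(\po)\le q(s\po)\le s\,q(\po)~.
\label{mono}
\end{equation}

Now let the object consist of particles of masses $m_i$, each confined to a ball of radius $R_i$, and let $q_i$ be the part of the charge carried by particle $i$. Since $\phi\le\po$, we have $q_i\le m_iA_{,\phi}(\po)$. Evaluating Eq.~\eqref{field} at the centre of the ball gives $q_i/(4\pi R_i)\le\po$. Therefore
\begin{equation}
q\le\sum_i\min\left(m_iA_{,\phi}(\po),\ 4\pi R_i\po\right)~.
\label{upper}
\end{equation}
For one particle, the right hand side is the approximate charge used in~\cite{BDE}.

\subsection{Lower bounds}

Select any part of the object, with mass $m$ and density $m\nu\le\rho$, where $\int\nu=1$. Define its effective radius $C$, its bare charge $q_0$ and its saturated charge $q_C$ by
\begin{equation}
\frac1C=4\pi D(\nu,\nu)~,\qquad q_0=mA_{,\phi}(\po)~,\qquad q_C=4\pi C\po~.
\label{defs}
\end{equation}
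A uniform ball of radius $R$ has $C=5R/6$.

Multiplying Eq.~\eqref{field} by $\sigma$ and integrating, we find
\begin{equation}
q\,\po=\int\rho\,\phi A_{,\phi}(\phi)+D(\sigma,\sigma)~.
\label{identity}
\end{equation}
Write $\int\nu\phi=\theta\po$, with $0\le\theta\le1$. By $\rho\ge m\nu$ and Jensen's inequality, the first term is at least $q_0\po\theta^k$, where $k=1$ for the chameleon and $k=2$ for the symmetron. For the second term, Eq.~\eqref{field} and the Cauchy--Schwarz inequality give
\begin{equation}
(1-\theta)^2\po^2=D(\nu,\sigma)^2\le\frac{D(\sigma,\sigma)}{4\pi C}~.
\end{equation}
Thus $q\ge q_0\theta^k+q_C(1-\theta)^2$. For $k=1$ we use $2\theta+(1-\theta)^2\ge1$, and for $k=2$ we minimise over $\theta$. The result is
\begin{equation}
q_\mathrm{cham}\ge\min\left(\frac{q_0}{2},\ q_C\right)~,\qquad
q_\mathrm{symm}\ge\left(\frac1{q_0}+\frac1{q_C}\right)^{-1}~.
\label{lower}
\end{equation}
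The Jensen and Cauchy--Schwarz steps apply equally when the integrals include an average over particle positions. Equation~\eqref{lower} therefore holds for the mean charge of an atom, with $1/C$ replaced by its expectation value. The rest of the object does not appear in it, so a screened nucleus cannot hide the electrons around it.

\subsection{The size of a lepton}

By Eq.~\eqref{upper}, a particle of zero radius has zero charge in the classical theory. The assumption of unscreened leptons in~\cite{BDE}, which its authors relate to single scalar exchange, is thus a separate input. Some such input is unavoidable, because a lepton ceases to act as a static source at distances below its Compton wavelength. We model leptons as uniform balls and cover all microscopic radii in three cases.

\begin{itemize}
\item {\bf Case I}, our benchmark: $R_e=1/m_e=386$~fm and $R_\mu=1/m_\mu$.
\item {\bf Case II}: $R_e\ge1/m_e$, or electrons are declared unscreened as in~\cite{BDE}.
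\item {\bf Case III}: $R_e\le1/m_e$, including $R_e\to0$.
\end{itemize}

\section{Energy levels of hydrogen and muonium}
\label{sec:levels}

In this Section we bound the shift of the $1s$--$2s$ line by the fifth force, without treating either particle as a test body. For an electron and a spherical nucleus at separation $r$, the interaction energy is
\begin{equation}
W(r)=U[\rho_e+\rho_N]-U_e-U_N~,\qquad U_i\equiv U[\rho_i]~.
\end{equation}
Here $\phi_i$, $\sigma_i$ and $q_i$ will refer to particle $i$ in isolation. Using $\min(\phi_e,\phi_N)$ as a trial function in Eq.~\eqref{energy} shows that $W\le0$.

For any admissible $\phi=\po-\chi$, convexity gives $\rho_iA(\phi)\ge\rho_iA(\phi_i)+\sigma_i(\phi-\phi_i)$. Also $U_i=\frac12D(\sigma_i,\sigma_i)+\int\rho_iA(\phi_i)$. The energy of $\phi$ in the presence of both particles is therefore at least
\begin{equation}
\sum_{i=e,N}\left[U_i+\frac12D(\sigma_i,\sigma_i)\right]+\int\left[\frac12(\vec\nabla\chi)^2-(\sigma_e+\sigma_N)\chi\right]~.
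\end{equation}
The last integral is at least $-\frac12D(\sigma_e+\sigma_N,\sigma_e+\sigma_N)$. Hence $-W\le D(\sigma_e,\sigma_N)\le q_eq_N/(4\pi r)$, where the second step is Newton's theorem for spherical sources.

Since $U[\rho_e+\rho_N]\ge U_N$, we also have $-W\le U_e$. The trial functions $\po$ and $\po\max(0,1-R_e/r)$ bound $U_e$ by $m_eA(\po)$ and $2\pi R_e\po^2$ respectively. Both levels move down, and $\langle1/r\rangle\le1/a_0$ in both, so
\begin{equation}
\delta E_{1s-2s}\le\min\left(\frac{q_eq_N}{4\pi a_0},\ \ 2\pi R_e\po^2,\ \ m_eA(\po)\right)~.
\label{ceiling}
\end{equation}

We apply this to the chameleon with the inputs of~\cite{BDE,BBM}. There $\po$ is at most the empty-chamber value $0.55\,(2\Lambda^5R_\mathrm{vac}^2)^{1/3}$. For muonium, $R_\mathrm{vac}=0.8$~cm and the sensitivity is $4.1\times10^{-8}~\eV$. For hydrogen we take at face value the most stringent input in use, $4.3\times10^{-14}~\eV$ with $R_\mathrm{vac}=1$~cm~\cite{BBM}.\footnote{The first version of~\cite{BDE} used $5.1\times10^{-10}~\eV$ and $25$~cm, which give a smaller region.}

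In Case I, the first entry of Eq.~\eqref{ceiling} and Eq.~\eqref{upper} limit the muonium shift to $4\pi\alpha\po^2/m_\mu$, so a signal requires $\po>6.8~\eV$. The second entry shows that a hydrogen signal requires $\po>5.9\times10^{-5}~\eV$. Inserting $q_i\le m_i/M$ in the first entry limits $M$. Spectroscopy can therefore exclude a model only if
\begin{align}
\text{muonium:}&\qquad\Lambda>56~\mathrm{meV}~,\qquad M<630~\GeV~,\nonumber\\
\text{hydrogen:}&\qquad\Lambda>47~\mu\eV~,\qquad M<1.9\times10^6~\GeV~.
\label{reach}
\end{align}
The hydrogen conditions hold for every spherical proton profile, including those of~\cite{BBM}.

The third entry of Eq.~\eqref{ceiling} involves no radius at all. It shows that in the classical theory muonium cannot reach $M=550~\GeV$ unless $\Lambda>2.7$~meV, whatever the size of the leptons.

\section{Atom interferometry}
\label{sec:atoms}

Spectroscopy measures the force on one electron from a microscopic source. An interferometer measures the force on all the electrons of an atom from a macroscopic one. We use the experiment of Sabulsky {\it et al.}~\cite{Sabulsky}, in which $^{87}$Rb atoms sit at the centre of a vacuum chamber and an aluminium ball is moved from one side of them to the other. Its parameters are listed in Table~\ref{tab:params}. Multiplying the acceleration limit by the atomic mass, the force towards the ball obeys
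\begin{equation}
F<3.26\times10^{-20}~\eV^2\qquad(90\%~\text{confidence})~.
\label{Fmax}
\end{equation}
As in~\cite{Sabulsky}, we evaluate the force at the nominal position of the atoms.

\begin{table}[t]
\centering
\begin{tabular}{|l||c|c|c|}
\hline
Quantity & Symbol & Value & Units\\
\hline
Limit on anomalous acceleration & & 183 & nm/s$^2$\\
Atomic mass & $m_\mathrm{Rb}$ & 80.96 & GeV\\
Ball radius & & 19 & mm\\
Distance from atoms to ball surface & $d$ & 7.75 & mm\\
Pressure of residual H$_2$ & & $9.6\times10^{-10}$ & mbar\\
Number density of H$_2$ & $n$ & $2.4\times10^{13}$ & m$^{-3}$\\
\hline
\end{tabular}
\caption{Parameters of the experiment~\cite{Sabulsky}. The number density follows from the pressure at room temperature. We take nuclear radii $R_\mathrm{Rb}=5.5$~fm and $R_p=0.877$~fm.}
\label{tab:params}
\end{table}

\subsection{The atoms}

We apply Eq.~\eqref{lower} to the $Z=37$ electrons. Separating the self terms in Eq.~\eqref{defs} from the cross terms, and using Newton's theorem for the latter,
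\begin{equation}
\frac1C\le\frac1{Z^2}\left[\frac{6Z}{5R_e}+2\Big\langle\sum_{i<j}\frac1{r_{ij}}\Big\rangle\right]~.
\label{Cinv}
\end{equation}
The expectation value is the electron repulsion energy $E_{ee}$ in atomic units, and it can be bounded without knowing the wavefunction.

Let $T$ be the kinetic energy and $-E_{en}$ the electron--nucleus energy. Thirty-seven non-interacting electrons would fill three shells and nine states of the fourth, with binding energy $B=Z^2(3+9/32)=4492.03$. Rescaling the nuclear charge by any $s>0$, the variational principle gives $T-sE_{en}\ge-s^2B$, and so $E_{en}\le2\sqrt{TB}$. The virial theorem then gives
\begin{equation}
E_{ee}=E_{en}-2T\le2\sqrt{TB}-2T~.
\end{equation}
It also equates $T$ to the true binding energy, which exceeds the Hartree--Fock value of $2938.3$~\cite{HF}. The right hand side decreases for $T>B/4$, so $E_{ee}\le1390$.

For $R_e\ge1/m_e$, Eq.~\eqref{Cinv} is now at most $(6085+2780)/(1369\,a_0)=1/(8.17~\mathrm{pm})$. We use\footnote{The rounding covers the mutual screening of the $N\simeq10^6$ atoms in the cloud. Applying Eq.~\eqref{lower} to the whole cloud adds at most $N\langle1/r\rangle$ to $1/C$ for each atom, where $r$ is the distance between two atoms. This is below $2\%$ for a cloud of radius $0.5$~mm or more, which we assume.}
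\begin{equation}
C\ge8~\mathrm{pm}=4.05\times10^{-5}~\eV^{-1}\qquad\text{(Cases I and II)}~.
\label{C}
\end{equation}
This is more than $1400$ times the nuclear radius. If electrons are declared unscreened then $q\ge q_0$, and Eq.~\eqref{lower} holds trivially.

\subsection{The residual gas}

A volume $d^3$ contains about $10^7$ molecules, separated by over $10^5$ times their size. We therefore use the usual mean-field description of a dilute medium~\cite{Foldy}, in which each molecule responds to the averaged field and sources it with its own charge:
\begin{equation}
\nabla^2\phi=V_{,\phi}+n\,q_\mathrm{mol}(\phi)~.
\label{gas}
\end{equation}
This reduces to the fluid equation when the molecules are unscreened. At strong coupling the two differ greatly. In Cases I and III, Eq.~\eqref{upper} gives, for every $M$,
\begin{equation}
n\,q_\mathrm{mol}\le\kappa^2\phi~,\qquad\kappa^2=8\pi n\left(m_e^{-1}+R_p\right)\le(6.5~\mathrm{cm})^{-2}~.
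\label{kappa}
\end{equation}
This is the saturation found in~\cite{MS}, here in the form of an inequality. In Case II we have instead
\begin{equation}
n\,q_\mathrm{mol}\le2nm_eA_{,\phi}+8\pi nR_p\phi~.
\label{gasII}
\end{equation}
The term that grows with the coupling is $1837$ times smaller than in the fluid equation.

\subsection{The ball and the walls}

We must also check that saturation does not make the solids transparent. Applying Eq.~\eqref{lower} to the aluminium nuclei, with number density $n_\mathrm{Al}$, the chameleon source term is at least $\min(\rho_\mathrm{Al}/2M,\ \kappa_\mathrm{Al}^2\phi)$. Here $\kappa_\mathrm{Al}^2=4\pi n_\mathrm{Al}(5R_\mathrm{Al}/6)\approx(20~\mathrm{nm})^{-2}$. Balancing this against $\Lambda^5/\phi^2$, the field inside the ball satisfies
\begin{equation}
\frac{\phi_\mathrm{in}}{\phi_*}\le\max\left[\left(\frac{2M\phi_*}{\rho_\mathrm{Al}d^2}\right)^{1/2},\ (\kappa_\mathrm{Al}d)^{-2/3}\right]~,\qquad\phi_*\equiv(\Lambda^5d^2)^{1/3}~,
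\end{equation}
where $\phi_*$ is the scale of the field at the atoms. The second entry is $2\times10^{-4}$. The usual boundary condition $\phi=0$ therefore applies to the ball, and to the denser steel walls, provided that
\begin{equation}
M\phi_*\ll\rho_\mathrm{Al}d^2\approx2\times10^{28}~\eV^2~.
\label{screenedball}
\end{equation}

\section{Chameleon}
\label{sec:cham}

\subsection{The field at the atoms}

The numerical solution in~\cite{Sabulsky} omits the gas, so we derive lower bounds on the field and its gradient that include it. Following~\cite{BCH,BDE}, we idealise the chamber as a sphere. It is centred on the atoms, and we neglect the rod that supports the ball. Its radius may have any value above $7d=5.4$~cm, which is a mild condition since the ball itself extends to $4.6$~cm.

Measure lengths in units of $d$ and set $\phi=\phi_*u$. Equation~\eqref{gas} becomes
\begin{equation}
-\nabla^2u=h(u)\equiv u^{-2}-f(u)~,\qquad f(u)=\frac{nd^2}{\phi_*}\,q_\mathrm{mol}(\phi_*u)~,
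\end{equation}
with $u=0$ on the solids. By Eq.~\eqref{mono}, $f$ is non-decreasing and $f/u$ is non-increasing. In particular $h$ is decreasing, so the comparison principle applies: a function $v$ with $-\nabla^2v\le h(v)$ that lies below $u$ on the boundary of a region lies below it inside, and likewise with both inequalities reversed. The only other property of the gas that we need is
\begin{equation}
f(1.6)\le0.04~.
\label{gascond}
\end{equation}

Put the atoms at the origin and the ball on the negative $z$ axis, with its nearest point at $z=-1$. Let $P_\pm$ be the points $z=\pm3$ on the axis.

{\it The field.} The open ball of radius $4$ about $P_+$ contains no solid. With $r$ the distance from $P_+$, take
\begin{equation}
u_-(r)=\left[\frac{0.9}{64}\,(16-r^2)^2\right]^{1/3}~,\qquad
-u_-^2\nabla^2u_-=0.9\left(1-\frac{7r^2}{144}\right)\le0.9~.
\end{equation}
Since $u_-\le3.6^{1/3}<1.54$, Eq.~\eqref{gascond} gives $u_-^2f(u_-)<0.1$. Thus $-\nabla^2u_-\le h(u_-)$. As $u_-$ vanishes at $r=4$, we conclude that $u\ge u_-$. The function $u_-$ is concave in $r$, with $u_-(3)>0.88$ and $u_-(2)>1.26$, so
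\begin{equation}
u\ge p(t)\equiv0.88+0.38\,t~,\qquad t\equiv3-r\in[0,1]~.
\label{p}
\end{equation}
The atoms are at $t=0$.

{\it The gradient.} We use a reflection argument of the kind familiar from~\cite{GNN}. In the vacuum region with $z<0$, define $\tilde u(x,y,z)=u(x,y,-z)$. This solves the same equation as $u$. It equals $u$ on the plane $z=0$ and on the walls, and is at least $u$ on the ball. Hence $u\le\tilde u$.

To make this quantitative, let $r$ now be the distance from $P_-$, again with $t=3-r$. Let $S$ be the part of $r<3$ outside the source ball. The ball has radius $2.45$ and so contains $r\le2$. In $S$ we therefore have $0<t<1$ and $\tilde u\ge p(t)$. Define
\begin{equation}
w=\frac{0.39}{r}\sinh2t~,\qquad\nabla^2w=4w~,\qquad v=\tilde u-w~.
\end{equation}
The function $w$ is convex in $t$, vanishes at $t=0$, and is below $0.71$ at $t=1$. It follows that $w\le0.71\,t$ and $v\ge b(t)\equiv0.88-0.33\,t>0$. Then
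\begin{align}
h(v)-h(\tilde u)&=w\left(\frac1{\tilde uv^2}+\frac1{\tilde u^2v}\right)+f(\tilde u)-f(v)\nonumber\\
&\le w\left(\frac1{pb^2}+\frac1{p^2b}+\frac{f(0.88)}{0.88}\right)~,
\end{align}
where we used that $f/u$ is non-increasing. The sum of the first two terms in the last bracket is convex in $t$, since each is log-convex. It equals $2.93$ at $t=0$ and $3.77$ at $t=1$. The third term is below $0.05$. The bracket is thus less than $4$, and
\begin{equation}
-\nabla^2v=h(\tilde u)+4w\ge h(v)~.
\end{equation}
On $r=3$ we have $v=\tilde u\ge u$, and on the ball $v>0=u$. Hence $u\le\tilde u-w$ throughout $S$. On the axis this reads $u(z=t)-u(z=-t)\ge0.26\,t+O(t^2)$.

Letting $t\to0$ and restoring units, the field at the atoms obeys
\begin{equation}
\po\ge0.88\,\phi_*~,\qquad\partial_z\po\ge0.13\,\frac{\phi_*}{d}~.
\label{fieldbounds}
\end{equation}

\subsection{Excluded parameters}

Define $\ell=\Lambda/10~\mu\eV$, so that $\phi_*=5.36\times10^{-6}\,\ell^{5/3}~\eV$ and $\partial_z\po\ge1.77\times10^{-11}\,\ell^{5/3}~\eV^2$. Whenever Eq.~\eqref{gascond} holds, the measurement~\eqref{Fmax} requires
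\begin{equation}
q<1.85\times10^{-9}\,\ell^{-5/3}~.
\label{qmax}
\end{equation}
In Cases I and II, Eqs.~\eqref{lower}, \eqref{C} and~\eqref{fieldbounds} predict
\begin{equation}
q\ge\min\left(\frac{9.45\times10^{-3}~\GeV}{M},\ \ 2.4\times10^{-9}\,\ell^{5/3}\right)~.
\end{equation}
For $\ell\ge1$ the second entry exceeds the limit~\eqref{qmax}, so the first must lie below it.

In Case I, Eq.~\eqref{kappa} gives $f(1.6)\le1.6\,\kappa^2d^2<0.023$, and the gas condition holds for every $M$. We obtain our main result,
\begin{equation}
\boxed{\ M>5\times10^6\left(\frac{\Lambda}{10~\mu\eV}\right)^{5/3}\GeV\qquad\text{for}\quad\Lambda\ge10~\mu\eV~.\ }
\label{main}
\end{equation}

In Case II, Eq.~\eqref{gasII} gives $f(1.6)\le(5.5\times10^4~\GeV/M)\,\ell^{-5/3}+10^{-4}$. The gas condition now sets a lower edge, and the excluded region is
\begin{equation}
1.4\times10^6\,\ell^{-5/3}~\GeV\le M\le5\times10^6\,\ell^{5/3}~\GeV~,\qquad\ell\ge1~.
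\label{band}
\end{equation}
For $\Lambda\ge1.2$~meV this overlaps the muonium region of~\cite{BDE}, and the two together give Eq.~\eqref{main} under that paper's assumption about leptons.

In Case III the gas condition again holds for every $M$. We apply Eq.~\eqref{lower} to the nucleus alone, for which $q_0=80.9~\GeV/M$ and $q_C\ge1.37\times10^{-12}\,\ell^{5/3}$. The latter exceeds the limit~\eqref{qmax} for $\ell\ge9$, so
\begin{equation}
M>2\times10^{10}\,\ell^{5/3}~\GeV\qquad\text{for}\quad\Lambda\ge90~\mu\eV~.
\label{nuclear}
\end{equation}
This applies in Case I as well. It also shows that for $\Lambda\ge90~\mu\eV$ the band~\eqref{band} is excluded in all three cases.

All three regions satisfy Eq.~\eqref{screenedball} for $\Lambda\le10$~meV. At larger $\Lambda$ they should be cut off where that condition fails. For $M<2\times10^6~\GeV$ this does not happen below $\Lambda\sim1$~keV.

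\subsection{Comparison with earlier bounds}

Equation~\eqref{main} exceeds the muonium value of $550~\GeV$ by a factor of $9000$ at $\Lambda=10~\mu\eV$, and the factor grows as $\Lambda^{5/3}$. Up to $\Lambda\sim1$~keV it contains both regions in Eq.~\eqref{reach}. In Case I it therefore supersedes the hydrogen and muonium bounds, for any spherical model of the proton.

The large-$M$ part of our region was already excluded by the standard interferometer analysis, provided $\Lambda$ is large enough. There are two gains over that analysis. The first is in $\Lambda$. Ref.~\cite{Sabulsky} fits its numerical solution for the real apparatus by $\phi=1.11\,(9\Lambda^5d^2/2)^{1/3}$. With the nuclear charge $4\pi R_\mathrm{Rb}\phi$, this profile gives no bound below $\Lambda\approx34~\mu\eV$, whereas we reach $10~\mu\eV$.

The second gain is at small $M$. As an example, take $\Lambda=0.1$~meV and $M=4\times10^4~\GeV$. The fluid treatment gives the force a range of $0.3$~mm, or $d/28$, and predicts no interferometer signal. The formulae of~\cite{BDE} give shifts of $8\times10^{-12}~\eV$ in muonium and below $10^{-18}~\eV$ in hydrogen, both far beneath the sensitivity. The proton profiles of~\cite{BBM} raise the latter by about two orders of magnitude at most. We know of no low-energy bound that reaches this point. It is excluded here in all three cases, and in Cases I and II the predicted force is over $2000$ times the limit.

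Our estimate of the field is conservative. The fitted profile corresponds to $u=1.83$ and $\partial_zu=1.22$, whose product is twenty times that in Eq.~\eqref{fieldbounds}. This suggests that a numerical solution including the gas would move the threshold towards $4~\mu\eV$, although we do not claim that value.

\section{Symmetron}
\label{sec:symm}

For the symmetron, the near-zone equation is linear and $q/\po$ is independent of $\po$. In Case I, Eqs.~\eqref{gas} and~\eqref{kappa} then show that the gas only lowers $\mu^2$, by at most $\kappa^2\approx(3~\mu\eV)^2$. We take $\mu=0.1$~meV, for which this is a $0.1\%$ change at any $M$. For $M$ below a GeV, the field penetrates less than a micron into the solids.

The vacuum profile of~\cite{Sabulsky} therefore applies. Its conservative form, which those authors checked numerically, is $\phi=(\mu/\sqrt\lambda)\tanh(\mu d/\sqrt2)$. This gives $\phi\,\partial_z\phi=1.07\times10^{-14}~\eV^3/\lambda$ at the atoms. From Eq.~\eqref{lower},
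\begin{equation}
F\ge\left(\frac{M^2}{Zm_e}+\frac1{4\pi C}\right)^{-1}\phi\,\partial_z\phi~,
\end{equation}
and Eqs.~\eqref{Fmax} and~\eqref{C} yield
\begin{equation}
\lambda>\frac{160}{1+(M/0.19~\mathrm{MeV})^2}\qquad(\mu=0.1~\mathrm{meV})~.
\label{symm}
\end{equation}

The nuclear charge alone gives at best $\lambda>0.12$ with the same inputs, so Eq.~\eqref{symm} is stronger for $M\lesssim7$~MeV. The classical calculation should not be trusted at $\lambda\gg1$, and the useful statement is that the bound reaches $\lambda=1$ for all $M<2$~MeV. In the fluid treatment the gas restores the symmetry, and removes the bound altogether, below $M=0.19$~MeV in this interferometer and below $M=6.6$~MeV in the muonium experiment. Equation~\eqref{symm} has no such cutoff.

\section{Conclusions}
\label{sec:concl}

We have bounded the scalar charge of a composite object, and the level shifts of a two-body atom, in the nonlinear chameleon and symmetron theories. At strong coupling the standard analysis of atom interferometry underestimates the charge of the atoms and overestimates that of the gas. Correcting both, existing data exclude chameleons up to coupling scales about four or more orders of magnitude beyond the muonium bound, for $\Lambda\ge10~\mu\eV$. They also remove the strong-coupling cutoff from the symmetron bound at $\mu=0.1$~meV.

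These results assume a classical scalar field, a mean-field description of the gas and, for the chameleon, a spherical chamber. The lepton radius is a modelling input, and Eqs.~\eqref{main}--\eqref{nuclear} show how much depends on it. If leptons are unscreened at all couplings, as assumed in~\cite{BDE}, muonium still covers small values of $\Lambda$ and $M$ that we do not, and Eq.~\eqref{band} adds to that region. Deciding between the cases requires a quantum treatment of the scalar near a lepton. We have compared only with low-energy experiments.

The lattice interferometer of~\cite{Panda} limits the force on an atom nine times more tightly than Eq.~\eqref{Fmax}. Its hollow source mass calls for a numerical solution of Eq.~\eqref{gas}. For a comparable field profile, it would lower the thresholds in $\Lambda$, both the standard one and ours, by about a factor of two.

\end{document}
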